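\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$\mR_s$-sectorial operators and maximal regularity in $L^1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

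\begin{abstract}
We show that $\mR$-sectoriality does not imply maximal regularity in $\ell^1$ or $L^1$, which answers a question of Lorist, van Neerven, Veraar and Weis. We also determine where in the scale of $\mR_s$-sectoriality the implication becomes true. Every infinite-dimensional $L^1$-space carries a positive contraction semigroup whose negative generator is $\mR_s$-sectorial of type $0$ for all $s<\infty$ but has maximal $L^p$-regularity for no $p$. In contrast, $\mR_\infty$-sectoriality in $L^1$ is equivalent to a bounded $H^\infty$-calculus and, for analytic semigroups, to maximal $L^1$-regularity. This rests on a collapse of the scale of generalized Triebel-Lizorkin norms. Finally, we show that in $L^1$ maximal $L^p$-regularity for $1<p<\infty$ does not imply a bounded $H^\infty$-calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maximal regularity is a basic tool for parabolic evolution equations, cf.\ \cite[Chapters 17, 18]{HNVW}. If $-A$ generates a bounded analytic semigroup in a Banach space $X$, then $A$ has maximal $L^p$-regularity if the solution of $u'+Au=f$, $u(0)=0$, satisfies
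\begin{equation}\label{eq:MR}
\|Au\|_{L^p(\R_+;X)}\le C\,\|f\|_{L^p(\R_+;X)}.
\end{equation}
Let $1<p<\infty$. In every Banach space, \eqref{eq:MR} forces $A$ to be $\mR$-sectorial of type less than $\pi/2$ \cite{CP}, and by the theorem of Weis \cite{We1} the two properties are equivalent in UMD spaces. Sectoriality alone is not sufficient \cite{KL}, even for positive semigroups \cite{Fa}.

Lorist, van Neerven, Veraar and Weis \cite{LNVW} recently showed that the UMD hypothesis cannot be dropped. They found diagonal operators in mixed-norm spaces, such as $\ell^1(\ell^r)$ with $1<r<\infty$, which are $\mR$-sectorial of type $0$ and fail \eqref{eq:MR}. In the discussion of their Corollary 3.10 they ask whether such a counterexample exists in $\ell^1$ or $L^1$ itself. Two facts stand in the way:
\begin{itemize}
\item In $L^1$, a bounded $H^\infty$-calculus of angle less than $\pi/2$ does imply maximal regularity. This is due to Kalton and Weis \cite[Theorem 7.5]{KW}; see \cite{LNVW} for $p=1$. So no operator similar to a multiplication operator will do.
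\item $\mR$-sectoriality is a severe restriction in $L^1$, cf.\ \cite{HKK}, \cite{KK}. As noted in \cite{LNVW}, the usual ways of transferring an example to $L^1$ appear to destroy it.
\end{itemize}

We approach the problem through an idea of Kunstmann and Ullmann \cite{KU}. Building on \cite{We2}, they call an operator in a Banach function space \emph{$\mR_s$-sectorial} if
\[
\Big\|\Big(\sum_j|z_jR(z_j,A)x_j|^s\Big)^{1/s}\Big\|_X\le C\,\Big\|\Big(\sum_j|x_j|^s\Big)^{1/s}\Big\|_X
\]
for all $z_j$ outside a sector. To such an operator they attach the \emph{$s$-power function norms}, or generalized Triebel-Lizorkin norms,
\begin{equation}\label{eq:TL}
\Big\|\Big(\sum_{k\in\Z}|\ph(2^kA)x|^s\Big)^{1/s}\Big\|_X .
\end{equation}
These do not depend on the admissible auxiliary function $\ph$, and the $H^\infty$-calculus of $A$ is always bounded with respect to them. In $L^1$ the case $s=1$ is ordinary sectoriality and $s=2$ is $\mR$-sectoriality. One may therefore ask for which $s$ maximal regularity follows. The answer is: for $s=\infty$ and for no other $s$. More precisely, we prove the following.
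\begin{itemize}
\item[(a)] In every infinite-dimensional $L^1$-space there is an operator which is $\mR_s$-sectorial of type $0$ for all $s<\infty$, and which has maximal $L^p$-regularity for no $p\in[1,\infty]$. Its semigroup is positive and contractive (Theorem \ref{thm:examples}).
\item[(b)] A sectorial operator in $L^1$ is $\mR_\infty$-sectorial if and only if it has a bounded $H^\infty$-calculus. If its type is less than $\pi/2$, both properties are equivalent to maximal $L^1$-regularity and to the maximal inequality $\|\sup_{t>0}|e^{-tA}x|\,\|_1\le C\|x\|_1$ (Theorem \ref{thm:char}).
\item[(c)] In every infinite-dimensional $L^1$-space there is an operator with maximal $L^p$-regularity for all $p\in(1,\infty)$ which has no bounded $H^\infty$-calculus. So the theorem of Kalton and Weis has no converse (Theorem \ref{thm:examples}).
\end{itemize}
The example in \cite[Corollary 3.10]{LNVW} has the further feature that its adjoint is $\mR$-sectorial. Our example (a) does not share it; we return to this point in Section \ref{sec:remarks}.

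Part of (b) is known. The links between the $H^\infty$-calculus, the norm \eqref{eq:TL} with $s=1$, and maximal $L^1$-regularity go back to \cite{Do}, \cite[Proposition 7.1]{KW} and \cite{KPo}. What is new is that $\mR_\infty$-sectoriality, or just the maximal inequality, implies these properties. To prove this we use the freedom to replace $\ph$ by $\ph^2$ in \eqref{eq:TL}. If $A$ is $\mR_r$-sectorial in $L^1$ for some $r>1$, then at each point of the measure space the additional factor $\ph(2^kA)$ is small for all but boundedly many $k$. It follows that the norms \eqref{eq:TL} are equivalent for \emph{all} $s\in[1,\infty]$. The maximal inequality controls the case $s=\infty$, and the case $s=1$ controls the functional calculus.

The operators in (a) and (c) are Schauder multipliers, a source of counterexamples introduced in \cite{BC} and \cite{Ve}. Their eigenvectors are finite versions of the tree basis of Lindenstrauss \cite{Li}. The new point is to arrange the eigenvalues in depth-first order.

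Section \ref{sec:prelim} collects notation and three elementary lemmas. Section \ref{sec:TL} treats the norms \eqref{eq:TL} and proves (b). The examples are constructed in Section \ref{sec:examples}, and Section \ref{sec:remarks} contains two remarks on their scope.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X=L^1(\Omega,\mu)$ is a complex $L^1$-space over a $\sigma$-finite measure space, with norm $\|\cdot\|$. We identify $X'$ with $L^\infty(\Omega,\mu)$ by $\langle x,g\rangle=\int xg\,d\mu$. Suprema of families of functions are lattice suprema.

\subsection{Sectorial operators and the $H^\infty$-calculus}

Our reference is \cite{Ha}. For $\sigma\in(0,\pi)$ let $\Sigma_\sigma=\{z\neq0:|\arg z|<\sigma\}$. A closed injective operator $A$ with dense domain and range is \emph{sectorial} if, for some $\sigma\in(0,\pi)$, its spectrum lies in $\overline{\Sigma}_\sigma$ and the set
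\begin{equation}\label{eq:resolvents}
\{zR(z,A):z\notin\overline{\Sigma}_\sigma\}
\end{equation}
is bounded. The infimum of these $\sigma$ is the \emph{type} $\omega(A)$.

Let $\omega(A)<\sigma<\pi$. The space $H_0^\infty(\Sigma_\sigma)$ consists of the holomorphic functions with $|f(z)|\le C\min(|z|,|z|^{-1})^\delta$ for some $C,\delta>0$. For such $f$,
\[
f(A)=\frac1{2\pi i}\int_\Gamma f(z)R(z,A)\,dz,\qquad \Gamma=\partial\Sigma_\nu,\quad \omega(A)<\nu<\sigma .
\]
We say that $A$ has a \emph{bounded $H^\infty$-calculus} if $\|f(A)\|\le C\|f\|_\infty$ on $H_0^\infty(\Sigma_\sigma)$ for some such $\sigma$. The calculus then extends to a bounded homomorphism on $H^\infty(\Sigma_\sigma)$.

For $k\in\Z$ we put
\[
J_k=(1+2^kA)^{-1},\qquad Q_k=J_k-J_{k+1}=\ph(2^kA),\qquad \ph(z)=\frac{z}{(1+z)(1+2z)} .
\]
Then $J_k\to I$ strongly as $k\to-\infty$, and $J_k\to0$ strongly as $k\to\infty$. Let $M\ge1$ be a bound for all $\|J_k\|$ and $\|I-J_k\|$. Since $I-J_k=2^kAJ_k$, we have
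\begin{gather*}
Q_k=(I-J_k)J_{k+1},\qquad Q_kJ_l=2^{k-l}J_kJ_{k+1}(I-J_l),\\
Q_k(I-J_l)=2^{l-k-1}(I-J_k)(I-J_{k+1})J_l,
\end{gather*}
and therefore
\begin{equation}\label{eq:orth}
\|Q_k\|\le M^2,\qquad \|Q_kJ_l\|\le M^32^{k-l},\qquad \|Q_k(I-J_l)\|\le M^32^{l-k}.
\end{equation}

\subsection{Maximal regularity}

Let $\omega(A)<\pi/2$, $p\in[1,\infty]$ and $T\in(0,\infty]$. The operator $A$ has \emph{maximal $L^p$-regularity on $(0,T)$} if, for all $f\in L^p(0,T;X)$, the function $u(t)=\int_0^te^{-(t-r)A}f(r)\,dr$ lies in $D(A)$ for almost every $t$ and $\|Au\|_p\le C\|f\|_p$. If no interval is mentioned, $T=\infty$.

We use the \emph{extrapolation theorem} \cite[Theorem 17.2.31]{HNVW}: in any Banach space, maximal $L^p$-regularity for one $p\in[1,\infty)$ implies maximal $L^p$-regularity for all $p\in(1,\infty)$.

We write $\widetilde A$ for the operator $(x_i)_i\mapsto(Ax_i)_i$, with maximal domain, in $\ell^1(X)=L^1(\Omega\times\N)$. The test function in the next proof is adapted from \cite[Proposition 3.4]{LNVW}.

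\begin{lemma}\label{lem:shift}
Let $\omega(A)<\pi/2$, $p\in[1,\infty]$ and $T\in(0,\infty]$. If $\widetilde A$ has maximal $L^p$-regularity on $(0,2T)$ with constant $C$, then
\[
\int_0^T\|Ae^{-tA}x\|\,dt\le2C\|x\|\qquad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Maximal regularity passes to shorter intervals with the same constant, so we may assume $T<\infty$. Let $n\in\N$ and $\delta=T/n$. Let $f$ have the coordinates $f_i=\one_{((i-1)\delta,i\delta]}\,x$ for $i\le n$, and $f_i=0$ for $i>n$. Then $\|f\|_p=T^{1/p}\|x\|$. The solution satisfies
\[
Au_i(t+(i-1)\delta)=e^{-(t-\delta)A}x-e^{-tA}x\qquad(\delta<t<T,\ i\le n).
\]
By H\"older's inequality,
\[
\frac T\delta\int_\delta^T\|e^{-(t-\delta)A}x-e^{-tA}x\|\,dt\le\int_0^{2T}\|\widetilde Au(t)\|\,dt\le(2T)^{1-1/p}CT^{1/p}\|x\|\le2CT\|x\|.
\]
Now let $n\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{$\mR_s$-boundedness in $L^1$}

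\begin{definition}[\cite{We2}, \cite{KU}]
Let $s\in[1,\infty]$. A set $\mT\subseteq L(X)$ is \emph{$\mR_s$-bounded} with constant $C$ if
\[
\Big\|\Big(\sum_{j=1}^n|T_jx_j|^s\Big)^{1/s}\Big\|\le C\,\Big\|\Big(\sum_{j=1}^n|x_j|^s\Big)^{1/s}\Big\|
\]
for all $n\in\N$, $T_j\in\mT$ and $x_j\in X$. Here and below, $s$-sums are replaced by suprema if $s=\infty$. A sectorial operator is \emph{$\mR_s$-sectorial} if the set \eqref{eq:resolvents} is $\mR_s$-bounded for some $\sigma<\pi$. The infimum of these $\sigma$ is its $\mR_s$-type.
\end{definition}

By Khintchine's inequality and Fubini's theorem, $\mR_2$-boundedness in $L^1$ is the same as $\mR$-boundedness, which is defined with Rademacher sums. In $L^1$ all these conditions can be tested on a single vector.

\begin{lemma}\label{lem:test}
A set $\mT\subseteq L(X)$ is $\mR_s$-bounded with constant $C$ if and only if
\begin{equation}\label{eq:test}
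\Big\|\Big(\sum_{j=1}^n|\alpha_jT_jx|^s\Big)^{1/s}\Big\|\le C\,\|\alpha\|_{\ell^s}\|x\|
\end{equation}
for all $n\in\N$, $T_j\in\mT$, $\alpha\in\C^n$ and $x\in X$. If $X=\ell^1$, it suffices to take for $x$ the standard unit vectors. In particular, a single operator $T\in L(X)$ is $\mR_s$-bounded with constant $\|T\|$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency we may assume by density that $(x_1,\dots,x_n)=\sum_i\alpha^{(i)}\one_{\Omega_i}$, with finitely many disjoint sets $\Omega_i$ of finite measure and $\alpha^{(i)}\in\C^n$. In $\ell^1$ the sets can be taken to be singletons. The norm of this function in $L^1(\Omega;\ell^s_n)$ is $\sum_i\|\alpha^{(i)}\|_{\ell^s}\,\mu(\Omega_i)$. Apply \eqref{eq:test} to each summand and use the triangle inequality.
\end{proof}

The next lemma provides a substitute for the column norms of a matrix acting in $\ell^1$.

\begin{lemma}\label{lem:columns}
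Let $T_k\in L(X)$ for $k\in\Z$, let $\eps>0$ and $L\in\N$. Assume that $\#\{k:\|T_kx\|>\eps\}\le L$ whenever $\|x\|=1$. Then there are measurable functions $c_k$ with $0\le c_k\le\|T_k\|$ such that
\[
\|T_kx\|\le\int_\Omega c_k|x|\,d\mu\quad(x\in X)\qquad\text{and}\qquad\#\{k:c_k>\eps\}\le L\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $c_k=\sup\{\re T_k'g:\|g\|_\infty\le1\}$, so that $0\le c_k\le\|T_k\|$. Multiplying $g$ by a countable dense set of unimodular numbers shows that $|T_k'g|\le c_k$ if $\|g\|_\infty\le1$. This gives the first assertion by duality.

Since $\mu$ is $\sigma$-finite, each $c_k$ is the supremum of a countable subfamily. If the second assertion failed, we could therefore find $L+1$ indices $k$, functions $g_k$ with $\|g_k\|_\infty\le1$, and a set $\Omega_0$ of finite positive measure on which $\re T_k'g_k>\eps$ for all these $k$. Then $x=\one_{\Omega_0}/\mu(\Omega_0)$ satisfies $\|T_kx\|\ge\re\langle x,T_k'g_k\rangle>\eps$ for $L+1$ indices, contrary to the assumption.
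\end{proof}

\section{Generalized Triebel-Lizorkin norms in $L^1$}\label{sec:TL}

In this section $A$ is a sectorial operator in $X$. For $s\in[1,\infty]$ and $x\in X$ we consider the discrete $s$-power function norm
\[
[x]_s=\Big\|\Big(\sum_{k\in\Z}|Q_kx|^s\Big)^{1/s}\Big\|\in[0,\infty].
\]
It is nonincreasing in $s$. Moreover $[x]_1=\sum_k\|Q_kx\|\ge\|x\|$, because $\sum_kQ_kx=x$.

\subsection{Change of the auxiliary function}

We need the case $s=1$ of the principle in \cite[Subsections 3.2, 3.3]{KU} that such norms do not depend on the auxiliary function; for the continuous version see also \cite[Theorem 6.4.2]{Ha}. For our choice of $\ph$ there is a short direct proof.

\begin{lemma}\label{lem:repro}
There is a rational function $\psi$, belonging to $H_0^\infty(\Sigma_\sigma)$ for all $\sigma<\pi$, such that
\begin{equation}\label{eq:repro}
x=\lim_{n\to\infty}\sum_{|j|\le n}\psi(2^jA)Q_j^2x\qquad\text{for all }x\in X.
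\end{equation}
If $\omega(A)<\sigma<\pi$ and $\eta\in H_0^\infty(\Sigma_\sigma)$, there is a constant $C_\eta>0$ with
\begin{equation}\label{eq:change}
\sum_{k\in\Z}\|\eta(2^kA)x\|+\int_0^\infty\|\eta(tA)x\|\,\frac{dt}t\le C_\eta\sum_{j\in\Z}\|Q_j^2x\|\qquad\text{for all }x\in X.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $g(u)=10u^3-15u^4+6u^5$ has a triple zero at $0$, and $1-g$ has a triple zero at $1$. Hence
\[
\rho(z)=g\Big(\frac1{1+z}\Big)-g\Big(\frac1{1+2z}\Big)
\]
vanishes to order at least three at $0$ and at $\infty$. So $\psi=\rho/\ph^2$ vanishes at $0$ and at $\infty$, and its poles lie in $\{-1,-\frac12\}$. The sum in \eqref{eq:repro} telescopes to $g(J_{-n})x-g(J_{n+1})x$, which tends to $g(1)x-g(0)x=x$.

By \eqref{eq:repro} and the integral formula for the calculus,
\[
\|\eta(tA)x\|\le C\sum_{j\in\Z}\|Q_j^2x\|\int_\Gamma|\eta(tz)|\,|\psi(2^jz)|\,\frac{|dz|}{|z|}.
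\]
The quantities $\sum_k|\eta(2^kz)|$ and $\int_0^\infty|\eta(tz)|\frac{dt}t$ are bounded on $\Gamma$, and $\int_\Gamma|\psi(2^jz)|\frac{|dz|}{|z|}$ is finite and independent of $j$. This gives \eqref{eq:change}.
\end{proof}

\subsection{Counting the large blocks}

\begin{definition}
The operator $A$ has \emph{few large blocks} if for every $\eps>0$ there is $L(\eps)\in\N$ such that
\[
\#\{k\in\Z:\|Q_kx\|>\eps\}\le L(\eps)\qquad\text{whenever }\|x\|=1.
\]
\end{definition}

We derive this property by testing against the Hilbert matrix, as in the classical proof that triangular truncation is unbounded \cite{KPe}.

\begin{prop}\label{prop:few}
Let $s\in(1,\infty)$ and assume that
\begin{equation}\label{eq:weakRs}
\Big\|\Big(\sum_{i=1}^N|J_{l_i}x|^s\Big)^{1/s}\Big\|\le C_1N^{1/s}\|x\|
\end{equation}
for all $N\in\N$, $l_1,\dots,l_N\in\Z$ and $x\in X$. Then $A$ has few large blocks.
\end{prop}

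\begin{proof}
Put $h_{ij}=(j-i+\frac12)^{-1}$. By the theorem of M.~Riesz on the discrete Hilbert transform, the matrix $(h_{ij})$ is bounded in $\ell^s(\Z)$; let $H_s$ be its norm. Given $\eps>0$, fix $N$ with
\begin{equation}\label{eq:N}
\eps(\log N-1)>H_sC_1M^2+2M^3 .
\end{equation}
Suppose that $\|x\|=1$ and that $\|Q_kx\|>\eps$ for at least $2N^2$ indices $k$. Select among them $k_1<\dots<k_N$ with $k_{j+1}-k_j\ge2N$, and put $l_i=k_i-N$. Choose $g_j\in L^\infty$ of norm one with
\[
a_j:=\langle Q_{k_j}x,g_j\rangle=\|Q_{k_j}x\|>\eps .
\]
Let $y_j=Q_{k_j}'g_j$, so that $|y_j|\le M^2$. We estimate
\[
S=\sum_{i,j=1}^Nh_{ij}\langle J_{l_i}x,y_j\rangle
\]
in two ways.

Applying the bound for $(h_{ij})$ pointwise on $\Omega$ and then \eqref{eq:weakRs}, we obtain
\[
|S|\le H_s\int_\Omega\Big(\sum_i|J_{l_i}x|^s\Big)^{1/s}\Big(\sum_j|y_j|^{s'}\Big)^{1/s'}d\mu\le H_sC_1M^2N.
\]

On the other hand, $l_i\le k_j-N$ if $i\le j$, and $l_i\ge k_j+N$ if $i>j$. By \eqref{eq:orth}, the number $\langle J_{l_i}x,y_j\rangle=\langle Q_{k_j}J_{l_i}x,g_j\rangle$ is therefore within $M^32^{-N}$ of $a_j$ if $i\le j$, and within $M^32^{-N}$ of $0$ if $i>j$. We have $|h_{ij}|\le2$ and $\sum_{i=1}^jh_{ij}\ge\log j$. Hence
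\[
|S|\ge\eps\log N!-2N^2M^32^{-N}\ge\eps N(\log N-1)-2M^3N.
\]
The two estimates contradict \eqref{eq:N}. Thus $L(\eps)=2N^2$ is admissible.
\end{proof}

\subsection{Equivalence of the norms for different $s$}

\begin{theorem}\label{thm:collapse}
If $A$ has few large blocks, there is a constant $C$ such that
\[
[x]_\infty\le[x]_s\le[x]_1\le C\,[x]_\infty\qquad\text{for all }x\in X,\ s\in[1,\infty].
\]
This applies in particular if $A$ is $\mR_r$-sectorial for some $r\in(1,\infty]$.
\end{theorem}

\begin{proof}
We have $J_k=zR(z,A)$ for $z=-2^{-k}$. So $\mR_r$-sectoriality gives \eqref{eq:weakRs}, with $s=r$ if $r<\infty$ and with $s=2$ if $r=\infty$. The last statement thus follows from Proposition \ref{prop:few}, and it remains to prove $[x]_1\le C[x]_\infty$.

\emph{Step 1.} Assume that $[x]_1<\infty$. Let $C_\ph$ be the constant in \eqref{eq:change} for $\eta=\ph$, and let $\eps=1/(2C_\ph)$. Let $c_j$ be the functions which Lemma \ref{lem:columns} associates with the operators $Q_j$. At almost every point, at most $L(\eps)$ of the numbers $c_j$ exceed $\eps$, and none exceeds $M^2$. Therefore
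\[
[x]_1\le C_\ph\sum_j\|Q_j(Q_jx)\|\le C_\ph\int_\Omega\sum_jc_j|Q_jx|\,d\mu\le\tfrac12[x]_1+C_\ph M^2L(\eps)\,[x]_\infty .
\]
Hence $[x]_1\le C_2[x]_\infty$ with $C_2=2C_\ph M^2L(\eps)$.

\emph{Step 2.} For arbitrary $x$ put $x_n=(J_{-n}-J_n)x$, so that $x_n\to x$. We also have $x_n=(I-J_n)x-(I-J_{-n})x$. Using the first expression for $k\le0$ and the second for $k>0$, we get from \eqref{eq:orth} that
\[
\|Q_kx_n\|\le2M^32^{n-|k|}\|x\|.
\]
Thus $[x_n]_1<\infty$. The operator $J_{-n}-J_n$ commutes with all $Q_k$, and by Lemma \ref{lem:test} it is $\mR_\infty$-bounded with constant $2M$. So $[x_n]_\infty\le2M[x]_\infty$. Fatou's lemma and Step 1 now yield
\[
[x]_1\le\liminf_{n\to\infty}\,[x_n]_1\le2MC_2[x]_\infty .\qedhere
\]
\end{proof}

\subsection{$\mR_\infty$-sectorial operators}

We come to the first main result. Inequalities in its statement are required for all $x\in X$, with $C$ independent of $x$.

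\begin{theorem}\label{thm:char}
For a sectorial operator $A$ in $X=L^1(\Omega,\mu)$ the following are equivalent:
\begin{itemize}
\item[(1)] $A$ is $\mR_\infty$-sectorial,
\item[(2)] $\big\|\sup_{k\in\Z}|(1+2^kA)^{-1}x|\,\big\|\le C\|x\|$,
\item[(3)] $[x]_1\le C\|x\|$,
\item[(4)] $A$ has a bounded $H^\infty$-calculus.
\end{itemize}
In this case $\{f(A):f\in H^\infty(\Sigma_\sigma),\ \|f\|_\infty\le1\}$ is $\mR_\infty$-bounded for every $\sigma\in(\omega(A),\pi)$, so the $\mR_\infty$-type of $A$ is $\omega(A)$.

If $\omega(A)<\pi/2$, these conditions are also equivalent to each of the following:
\begin{itemize}
\item[(5)] $\big\|\sup_{t>0}|e^{-tA}x|\,\big\|\le C\|x\|$,
\item[(6)] $\int_0^\infty\|Ae^{-tA}x\|\,dt\le C\|x\|$,
\item[(7)] $A$ has maximal $L^1$-regularity,
\item[(8)] $\widetilde A$ has maximal $L^p$-regularity in $\ell^1(X)$ for some $p\in[1,\infty]$.
\end{itemize}
They then imply that $A$ has maximal $L^p$-regularity for all $p\in[1,\infty)$.
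\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Take all $x_j$ equal to $x$ and use monotone convergence.

(2)$\Rightarrow$(3). Condition (2) implies \eqref{eq:weakRs} with $s=2$, so $A$ has few large blocks. Since $Q_k=J_k-J_{k+1}$, it also implies $[x]_\infty\le2C\|x\|$. Now apply Theorem \ref{thm:collapse}.

(3)$\Rightarrow$(4) and (1). Fix $\sigma\in(\omega(A),\pi)$. For $x\in X$ define the nonnegative function
\[
x^\#=\frac1{2\pi}\sum_{j\in\Z}\int_\Gamma|\psi(2^jz)|\,\big|R(z,A)Q_j^2x\big|\,|dz| .
\]
Sectoriality and (3) give $\|x^\#\|\le C'\sum_j\|Q_j^2x\|\le C''\|x\|$. Let $f\in H_0^\infty(\Sigma_\sigma)$. Applying $f(A)$ to \eqref{eq:repro} and writing $f(A)\psi(2^jA)$ as a contour integral, we find
\begin{equation}\label{eq:dom}
|f(A)x|\le\|f\|_\infty\,x^\# .
\end{equation}
Hence the $H^\infty(\Sigma_\sigma)$-calculus is bounded. The same computation now gives \eqref{eq:dom} for all $f\in H^\infty(\Sigma_\sigma)$. By Lemma \ref{lem:test}, the operators $f(A)$ with $\|f\|_\infty\le1$ form an $\mR_\infty$-bounded set. If $\sigma<\sigma'<\pi$, the functions $z\mapsto\zeta/(\zeta-z)$, $\zeta\notin\overline{\Sigma}_{\sigma'}$, are uniformly bounded on $\Sigma_\sigma$. This proves (1) and the assertion about the type.

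(4)$\Rightarrow$(3). This is contained in \cite{KW}, and it also follows quickly from the above. The functions $\sum_{|k|\le n}\pm\ph(2^k\,\cdot)$ are bounded on $\Sigma_\sigma$, uniformly in $n$ and in the signs. Averaging over the signs and using Khintchine's inequality gives $[x]_2\le C\|x\|$. By Minkowski's inequality $(\sum_k\|Q_kx\|^2)^{1/2}\le[x]_2$, so $A$ has few large blocks. Since $[x]_\infty\le[x]_2$, Theorem \ref{thm:collapse} yields (3).

From now on let $\omega(A)<\pi/2$.

(3)$\Rightarrow$(6). Use \eqref{eq:change} with $\eta(z)=ze^{-z}$, and $\|Q_j^2x\|\le M^2\|Q_jx\|$.

(6)$\Rightarrow$(7). By Tonelli's theorem, $\int_0^\infty\int_0^t\|Ae^{-(t-r)A}f(r)\|\,dr\,dt\le C\|f\|_1$. As $A$ is closed, (7) follows.

(7)$\Rightarrow$(8) holds with $p=1$, by summing over the coordinates. The implication (8)$\Rightarrow$(6) is Lemma \ref{lem:shift}.

(6)$\Rightarrow$(5)$\Rightarrow$(2). These follow from
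\[
|e^{-tA}x|\le|x|+\int_0^\infty|Ae^{-rA}x|\,dr\qquad\text{and}\qquad J_kx=\int_0^\infty e^{-r}e^{-2^krA}x\,dr .
\]
The final assertion follows from (7) and the extrapolation theorem.
\end{proof}

Lindenstrauss and Pe{\l}czy\'nski \cite{LP} showed that unconditional decompositions of $L^1$ converge absolutely. We obtain the same conclusion from a maximal inequality.

\begin{cor}
Let $(D_k)_{k\ge1}$ be the coordinate projections of a Schauder decomposition of $X$, and let $P_n=D_1+\dots+D_n$. If $\|\sup_n|P_nx|\,\|\le C\|x\|$ for all $x$, then $\sum_k\|D_kx\|\le C'\|x\|$ for all $x$.
\end{cor}

\begin{proof}
The Schauder multiplier $A=\sum_k2^kD_k$ is sectorial \cite{Ve}. With $a_k=(1+2^kt)^{-1}$, summation by parts gives $(1+tA)^{-1}x=\sum_k(a_k-a_{k+1})P_kx$. The coefficients are positive and their sum is at most $1$. So condition (2) of Theorem \ref{thm:char} holds, and hence (3) holds. Finally $D_kx=6D_kQ_{-k}x$, because $\ph(1)=\frac16$, and the $D_k$ are uniformly bounded.
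\end{proof}

In the terminology of \cite{GKP} and \cite{TT}, every normalized bibasis of $\ell^1$ is therefore equivalent to the unit vector basis.

\section{$\mR_s$-sectorial operators without maximal regularity}\label{sec:examples}

\subsection{Operators associated with a forest}

By a \emph{forest} we mean a countably infinite disjoint union $V$ of finite rooted trees, in which every vertex $v$ is either a leaf or has $N_v\ge2$ children. The parent of a vertex $w$ other than a root is denoted by $w^-$. We write $w\succeq v$ if $w$ lies in the subtree with root $v$, and $w\succ v$ if in addition $w\ne v$. Let $G_i(v)$ be the set of descendants $i$ generations below $v$, with $G_0(v)=\{v\}$. Define
\[
q(v,v)=1,\qquad q(v,w)=q(v,w^-)/N_{w^-}\quad(w\succ v).
\]
This is the probability that a random downward path from $v$ passes through $w$. In particular
\begin{equation}\label{eq:mass}
\sum_{w\in G_i(v)}q(v,w)\le1,
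\end{equation}
with equality if $G_0(v),\dots,G_{i-1}(v)$ contain no leaf.

List the vertices $v_1,\dots,v_n$ of each tree in \emph{depth-first order}: first the root, then the subtrees of its children one after the other, each of them again in depth-first order. Put $\la_{v_k}=2^{n-k}$. Then
\begin{equation}\label{eq:lac}
\la_w\ge1\qquad\text{and}\qquad\la_{w^-}\ge2\la_w .
\end{equation}
Let $\Lambda_u$ be the smallest real interval containing $\{\la_w:w\succeq u\}$. Every subtree occupies consecutive places in the list. Hence, for fixed $v$ and $i$,
\begin{equation}\label{eq:disjoint}
\text{the intervals }\Lambda_u,\ u\in G_i(v),\text{ are pairwise disjoint.}
\end{equation}

Let $(e_v)$ be the unit vectors of $\ell^1(V)$. Put $b_v=e_v$ if $v$ is a leaf, and otherwise
\[
b_v=e_v-\frac1{N_v}\sum_{w\in G_1(v)}e_w .
\]
Comparing coordinates shows that
\begin{equation}\label{eq:expand}
e_v=\sum_{w\succeq v}q(v,w)\,b_w .
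\end{equation}
So the vectors $b_v$ belonging to one tree form a basis of the functions on that tree.

\begin{definition}
On each tree consider the matrix with eigenvectors $b_v$ and eigenvalues $\la_v$. Let $A_V$ be the direct sum of these matrices in $\ell^1(V)$, with maximal domain.
\end{definition}

For $f:[1,\infty)\to\C$ we define $f(A_V)$ on finitely supported vectors by $f(A_V)b_v=f(\la_v)b_v$. From \eqref{eq:expand} we obtain
\begin{equation}\label{eq:matrix}
f(A_V)e_v=f(\la_v)e_v+\sum_{w\succ v}q(v,w)\big(f(\la_w)-f(\la_{w^-})\big)e_w .
\end{equation}
We write $\Var(f)$ for the total variation of $f$ on $[1,\infty)$, and $\Var(f;\Lambda)$ for its variation on a subinterval $\Lambda$. The next lemma is the only place where \eqref{eq:disjoint} is used.

\begin{lemma}\label{lem:level}
Let $s\in[1,\infty)$, let $v$ be a vertex which is not a leaf, and let $i\ge0$. Then
\[
\sum_{w\in G_{i+1}(v)}q(v,w)\,|f(\la_w)-f(\la_{w^-})|^s\le\delta_i(v)\Var(f)^s,
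\]
where $\delta_0(v)=1$ and $\delta_i(v)=2^{1-i}/N_v$ for $i\ge1$. In particular $\delta_i(v)\le2^{-i}$.
\end{lemma}

\begin{proof}
Group the vertices $w$ according to their parent $u\in G_i(v)$. The weights $q(v,w)$ of the children of $u$ add up to $q(v,u)$, and $q(v,u)\le\delta_i(v)$. Both $\la_w$ and $\la_u$ lie in $\Lambda_u$. So the sum is at most $\delta_i(v)\sum_{u\in G_i(v)}\Var(f;\Lambda_u)^s$. By \eqref{eq:disjoint} we have $\sum_u\Var(f;\Lambda_u)\le\Var(f)$, and the claim follows since $s\ge1$.
\end{proof}

\subsection{$\mR_s$-sectoriality}

\begin{prop}\label{prop:Rs}
Let $V$ be a forest and $s\in[1,\infty)$. The set
\[
\{f(A_V):\ \sup|f|\le1,\ \Var(f)\le1\}
\]
is $\mR_s$-bounded in $\ell^1(V)$ with constant $1+2s$. The operator $A_V$ is invertible and $\mR_s$-sectorial of $\mR_s$-type $0$, and the operators $e^{-tA_V}$, $t\ge0$, are positive contractions.
\end{prop}

\begin{proof}
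Let $f_1,\dots,f_n$ be functions as in the statement, let $\|\alpha\|_{\ell^s}=1$ and $v\in V$. We use \eqref{eq:matrix}, then H\"older's inequality together with \eqref{eq:mass}, and then Lemma \ref{lem:level}:
\begin{align*}
\Big\|\Big(\sum_j|\alpha_jf_j(A_V)e_v|^s\Big)^{1/s}\Big\|
&\le1+\sum_{i\ge0}\sum_{w\in G_{i+1}(v)}q(v,w)\Big(\sum_j|\alpha_j|^s|f_j(\la_w)-f_j(\la_{w^-})|^s\Big)^{1/s}\\
&\le1+\sum_{i\ge0}\Big(\sum_j|\alpha_j|^s\sum_{w\in G_{i+1}(v)}q(v,w)|f_j(\la_w)-f_j(\la_{w^-})|^s\Big)^{1/s}\\
&\le1+\sum_{i\ge0}2^{-i/s}\le1+2s .
\end{align*}
For $n=1$ this shows that each $f(A_V)$ extends to a bounded operator. Lemma \ref{lem:test} then gives the first assertion.

The choice $f(\la)=1/\la$ shows that $A_V$ is invertible. Its domain contains the finitely supported vectors. Let $\sigma\in(0,\pi)$ and $z\notin\overline{\Sigma}_\sigma$. There is $c_\sigma>0$ with $|z-\la|\ge c_\sigma(|z|+\la)$ for all $\la>0$. So $f_z(\la)=z/(z-\la)$ satisfies
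\[
\sup|f_z|\le c_\sigma^{-1},\qquad\Var(f_z)\le c_\sigma^{-2}\int_0^\infty\frac{|z|\,d\la}{(|z|+\la)^2}=c_\sigma^{-2}.
\]
Hence $z$ lies in the resolvent set, and the operators $zR(z,A_V)=f_z(A_V)$ form an $\mR_s$-bounded set.

For $f(\la)=e^{-t\la}$, all coefficients in \eqref{eq:matrix} are nonnegative by \eqref{eq:lac}. The coordinates of $b_w$ add up to $1$ if $w$ is a leaf, and to $0$ otherwise. So \eqref{eq:expand} gives
\[
\|e^{-tA_V}e_v\|=\sum_{w\succeq v,\ w\text{ a leaf}}q(v,w)e^{-t\la_w}.
\]
This equals $1$ at $t=0$ and decreases in $t$.
\end{proof}

\subsection{Maximal regularity}

By Lemma \ref{lem:level}, the semigroup puts little mass on a distant generation at any one time. In the course of time, however, a fixed proportion of the mass passes through every generation.

\begin{prop}\label{prop:lower}
Let $v$ be the root of a tree in $V$ all of whose leaves lie in $G_d(v)$. Then
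\[
\int_0^\infty\|A_Ve^{-tA_V}e_v\|\,dt\ge\frac d4 .
\]
\end{prop}

\begin{proof}
For $w\succ v$, the $w$-coordinate of $e^{-tA_V}e_v$ is $q(v,w)(e^{-t\la_w}-e^{-t\la_{w^-}})$. It vanishes at $t=0$, and by \eqref{eq:lac} it is at least $q(v,w)/4$ at $t=(\log2)/\la_w$. So the modulus of its derivative has integral at least $q(v,w)/4$. Sum over $w\in G_i(v)$ for $1\le i\le d$, and note that equality holds in \eqref{eq:mass} for these $i$.
\end{proof}

This lower bound does not involve the numbers $N_v$. They do matter for $p>1$.

\begin{prop}\label{prop:upper}
Assume that $\sum_vN_v^{-1/2}<\infty$, where the sum runs over all vertices of $V$ which are not leaves. Then $A_V$ has maximal $L^p$-regularity for all $p\in(1,\infty)$.
\end{prop}

\begin{proof}
By extrapolation it suffices to treat $p=2$. By density and the closedness of $A_V$ we may assume that $f=\sum_vf_ve_v$ is a finite sum with $f_v\in L^2(\R_+)$. Extend the $f_v$ by zero to $\R$. Let $K_\la$ denote convolution with $\la e^{-\la t}\one_{t>0}$. Formula \eqref{eq:matrix}, applied to the function $\la\mapsto\la e^{-t\la}$, shows that the solution $u$ satisfies
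\[
\|A_Vu(\cdot)\|\le\sum_vK_{\la_v}|f_v|+\sum_v\sum_{i\ge0}F_{v,i},
\qquad
F_{v,i}=\sum_{w\in G_{i+1}(v)}q(v,w)\,\big|(K_{\la_w}-K_{\la_{w^-}})f_v\big| .
\]

\emph{Step 1.} The adjoints of the operators $K_\la$ are all dominated pointwise by the uncentered Hardy-Littlewood maximal operator. By duality,
\[
\Big\|\sum_mK_{\tau_m}h_m\Big\|_2\le C\,\Big\|\sum_mh_m\Big\|_2\qquad\text{for all }\tau_m>0,\ h_m\ge0 .
\]
The function $\sum_vK_{\la_v}|f_v|+\sum_vF_{v,0}$ is dominated by a sum of this form with $\sum_mh_m\le3\sum_v|f_v|$. So its $L^2$-norm is at most $3C\|f\|_{L^2(\R_+;\ell^1)}$.

\emph{Step 2.} The Fourier symbol of $K_\la$ at $\xi\in\R$ is $m_\xi(\la)=\la/(\la+\mathrm i\xi)$, and
\[
\Var(m_\xi)\le\int_0^\infty\frac{|\xi|\,d\la}{\la^2+\xi^2}\le\frac\pi2 .
\]
Let $i\ge1$, and let $v$ not be a leaf. We apply the Cauchy-Schwarz inequality with \eqref{eq:mass}, then Plancherel's theorem, and then Lemma \ref{lem:level} with $s=2$ to each $m_\xi$. This gives
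\[
\|F_{v,i}\|_2^2\le\sum_{w\in G_{i+1}(v)}q(v,w)\,\|(K_{\la_w}-K_{\la_{w^-}})f_v\|_2^2\le\frac{\pi^2}4\,\frac{2^{1-i}}{N_v}\,\|f_v\|_2^2 .
\]
Since $\|f_v\|_2\le\|f\|_{L^2(\R_+;\ell^1)}$ and $F_{v,i}=0$ for leaves $v$, we conclude that
\[
\sum_v\sum_{i\ge1}\|F_{v,i}\|_2\le C'\Big(\sum_vN_v^{-1/2}\Big)\|f\|_{L^2(\R_+;\ell^1)} .\qedhere
\]
\end{proof}

\subsection{The examples in an arbitrary $L^1$-space}

We can now prove the second main result.

\begin{theorem}\label{thm:examples}
Let $X=L^1(\Omega,\mu)$ be infinite-dimensional. There are invertible operators $A_0$ and $A_1$ in $X$ with the following properties.
\begin{itemize}
\item[(1)] Both are $\mR_s$-sectorial of $\mR_s$-type $0$ for every $s\in[1,\infty)$, and in particular $\mR$-sectorial of type $0$. The semigroups $(e^{-tA_0})_{t\ge0}$ and $(e^{-tA_1})_{t\ge0}$ are positive and contractive.
\item[(2)] $A_1$ does not have maximal $L^p$-regularity on $(0,T)$, for any $p\in[1,\infty]$ and any $T\in(0,\infty]$.
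\item[(3)] $A_0$ has maximal $L^p$-regularity for all $p\in(1,\infty)$, but it has neither maximal $L^1$-regularity nor a bounded $H^\infty$-calculus.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the space $\ell^1$.} For $d=1,2,\dots$ in turn, build a finite tree with all leaves in generation $d$, proceeding generation by generation. The $n$-th vertex to receive children in the whole process receives $4^n$ of them. Let $V_0$ be the resulting forest, so that $\sum_vN_v^{-1/2}=1$. Let $V_1$ consist of countably many copies of $V_0$. Put $A_0=A_{V_0}$ and $A_1=A_{V_1}=\widetilde{A_0}$.

Assertion (1) is Proposition \ref{prop:Rs}. By Proposition \ref{prop:lower}, $A_0$ violates condition (6) of Theorem \ref{thm:char}. That theorem and Proposition \ref{prop:upper} give (3).

Suppose that $A_1$ has maximal $L^p$-regularity on some interval, and hence on $(0,2T)$ for some finite $T$. Then Lemma \ref{lem:shift} gives $\int_0^T\|A_0e^{-tA_0}x\|\,dt\le C\|x\|$. By analyticity,
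\[
\|A_0e^{-tA_0}\|\le\|A_0^{-1}\|\,\|A_0^2e^{-tA_0}\|\le C't^{-2},
\]
which is integrable over $(T,\infty)$. So $A_0$ satisfies condition (6) after all. This contradiction proves (2).

\emph{Step 2: the general case.} Let $V$ be $V_0$ or $V_1$. Since $X$ is infinite-dimensional and $\mu$ is $\sigma$-finite, there is a partition $(\Omega_v)_{v\in V}$ of $\Omega$ into sets of finite positive measure. Define
\[
\iota:\ell^1(V)\to X,\quad\iota e_v=\frac{\one_{\Omega_v}}{\mu(\Omega_v)},\qquad\quad P:X\to\ell^1(V),\quad Px=\Big(\int_{\Omega_v}x\,d\mu\Big)_{v\in V}.
\]
Then $\iota$ is an isometric lattice embedding, $P$ is a positive contraction, and $P\iota=I$. So $X=\iota(\ell^1(V))\oplus\ker P$. Let $D$ be the operator of multiplication by $\sum_v\la_v\one_{\Omega_v}$. Its resolvents leave both summands invariant. Let $A$ be the direct sum of $\iota A_V\iota^{-1}$ and the part of $D$ in $\ker P$. This operator is densely defined and invertible.

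For $f(\la)=z/(z-\la)$ and for $f(\la)=e^{-t\la}$ we have, as one checks on each summand,
\[
f(A)=f(D)+\iota\,O_fP,\qquad Pf(A)=f(A_V)P,
\]
where $O_f$ is the off-diagonal part of the matrix \eqref{eq:matrix}. Uniformly bounded sets of multiplication operators are $\mR_s$-bounded. So the first identity, Proposition \ref{prop:Rs} and Lemma \ref{lem:test} show that $A$ is $\mR_s$-sectorial of $\mR_s$-type $0$ for $s<\infty$. The first identity also shows that $e^{-tA}\ge0$. For $x\ge0$ the second one gives $\|e^{-tA}x\|=\|Pe^{-tA}x\|\le\|x\|$. This proves (1).

The negative assertions in (2) and (3) pass from the direct summand $A_V$ to $A$. Finally, $\int_0^\infty\|De^{-tD}x\|\,dt=\|x\|$. Hence $D$ has maximal $L^p$-regularity for $1\le p<\infty$, and so does its part in $\ker P$. The positive assertion in (3) therefore carries over as well.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

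1. By Theorems \ref{thm:char} and \ref{thm:examples}, for operators of type less than $\pi/2$ in an infinite-dimensional $L^1$-space and for $1<p<\infty$ we have
\[
\mR_\infty\text{-sectorial}\iff\text{bounded }H^\infty\text{-calculus}\implies\text{maximal }L^p\text{-regularity}\implies\mR\text{-sectorial},
\]
and neither of the last two implications can be reversed. Moreover, for the operators $A_0$ and $A_1=\widetilde{A_0}$ in $\ell^1$, Lemma \ref{lem:test} shows that corresponding sets of resolvents have the same $\mR_s$-bounds for every $s\in[1,\infty]$. Only one of the two has maximal $L^p$-regularity. So for $1<p<\infty$, unlike for $p=1$, no condition on these bounds characterizes maximal $L^p$-regularity in $\ell^1$.

\medskip

2. One may ask for a counterexample in $L^1$ whose adjoint resolvents are, in addition, $\mR$-bounded in $L^\infty$ in the sense of Rademacher sums. No operator of the form $\widetilde A$ can serve. Indeed, suppose that the adjoints $\widetilde J_l'$ of the operators $(1+2^l\widetilde A)^{-1}$ are $\mR$-bounded in $\ell^\infty(L^\infty)$ with constant $C$. Let $l_1,\dots,l_n\in\Z$, and let $g_1,\dots,g_n\in L^\infty$ satisfy $\sum_k|g_k|\le1$. Label $2^n$ coordinates by $c\in\{-1,1\}^n$ and put $y_k=(c_kg_k)_c$. For every choice of signs $\eps_k$,
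\[
\Big\|\sum_k\eps_ky_k\Big\|\le1,\qquad\Big\|\sum_k\eps_k\widetilde J_{l_k}'y_k\Big\|\ge\Big\|\sum_kJ_{l_k}'g_k\Big\|_\infty .
\]
So the last norm is at most $C$, and by duality $\|\max_k|J_{l_k}x|\,\|\le C\|x\|$. If $\omega(A)<\pi/2$, Theorem \ref{thm:char} then gives maximal $L^1$-regularity of $A$, and hence maximal $L^p$-regularity of $\widetilde A$ for $1\le p<\infty$. We do not know whether $\mR$-boundedness of the resolvents together with their adjoints implies maximal $L^p$-regularity, $1<p<\infty$, for every operator of type less than $\pi/2$ in $L^1$.

\end{document}
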